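\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\SG{{\mathfrak S}}
\def\g{{\mathfrak g}}
\def\gl{{\mathfrak l}}
\def\FQSym{{\bf FQSym}}
\def\PBT{{\bf PBT}}
\def\PQSym{{\bf PQSym}}
\def\CQSym{{\bf CQSym}}
\def\ESym{{\bf ESym}}
\def\NCSF{{\bf Sym}}
\def\QSym{{\it QSym}}
\def\SGSym{\SG{\bf Sym}}
\def\SGQSym{\SG{\it QSym}}
\def\F{{\bf F}}
\def\bS{{\bf S}}
\def\bD{\overline\Delta}
\def\Prim{\operatorname{Prim}}
\def\im{\operatorname{im}}
\def\gr{\operatorname{gr}}
\def\<{\langle}
\def\>{\rangle}

\title[Deforming a free enveloping algebra into its dual]
{Deforming a free enveloping algebra\\ into its dual}
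\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hivert, Novelli and Thibon showed that their cocommutative Hopf algebra of
permutations is the enveloping algebra of a free Lie algebra, and conjectured
that the standard combinatorial Hopf algebras lie in one-parameter families
containing an enveloping algebra and its dual. We prove this for all self-dual
Hopf algebras, and we determine exactly which graded free Lie algebras occur in
such a family in characteristic zero. The criterion is a Kazhdan-Lusztig
recursion, whose multilinear part computes the inverse Kazhdan-Lusztig
polynomials of braid matroids. It also characterizes the Hilbert series of free
and cofree Hopf algebras, and corrects the published characterization. The proof
rests on Hodge-Riemann relations for a self-dual Lie bialgebra. The structure
theorem for permutations is extended to arbitrary coefficient rings.
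\end{abstract}

\maketitle

\section{Introduction}

The Hopf algebras $\FQSym$ of permutations and $\PBT$ of planar binary trees are
free, cofree and self-dual. Each has a cocommutative and a commutative companion
of the same dimensions~\cite{AS,HNT}. The structure theorem of~\cite{HNT} says
that the cocommutative algebra of permutations $\SGSym$ is the enveloping algebra
of the free Lie algebra over connected permutations, and similarly for
endofunctions. The same paper conjectures that the standard algebras belong to
one-parameter families in which an enveloping algebra and its dual appear as
special fibres.

It is now known that, in characteristic zero, a free cocommutative Hopf algebra
is determined by its Hilbert series~\cite{AT}, and the possible series have been
described~\cite{AGGSZ}. Foissy~\cite{F12} proved that a free and cofree Hopf
algebra is self-dual and is also determined by its Hilbert series. Freeness is
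inherited by the primitive Lie algebra~\cite{F23} and by coideal
subalgebras~\cite{YZ}.

Our purpose is to decide when the enveloping algebra of a graded free Lie algebra
can be deformed into its dual. For a self-dual Hopf algebra, the conjectured
family is easily built from two filtrations (Proposition~\ref{rees}). The real
question is then to know which Hilbert series are those of free and cofree Hopf
algebras. We attach to the numbers $v_n$ of generators a sequence of integers
$w_n$, by a recursion of Kazhdan-Lusztig type, and prove that the Hopf algebra
exists, and so does the family, if and only if all $w_n$ are nonnegative
(Theorems~\ref{main} and~\ref{families}). The generic fibre is then unique. Thus
every family joining $\SGSym$ to its dual has generic fibre $\FQSym$, while no
family joins $\NCSF$ to $\QSym$.

A different characterization of these series is given in~\cite[Section~2]{F12}.
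It relies on the assertion that a decomposable primitive element is a sum of
brackets of primitive elements. We show in Section~\ref{counter}, by a short
calculation in degree~$4$, that both the assertion and the characterization
fail. The results of~\cite{F12} quoted above are not affected.

To prove Theorem~\ref{main}, we construct a free and cofree Lie bialgebra,
establish a hard Lefschetz theorem for the composite of its cobracket and its
bracket, and quantize it. The pattern of the induction (weak Lefschetz argument,
continuity of signatures, passage to a limit) is borrowed from de~Cataldo and
Migliorini~\cite{dCM} and from Elias and Williamson~\cite{EW,Wi}. The choice of
new generators imitates the minimal tilting extensions of~\cite{BBM}. The only
deep result used without proof is the Etingof-Kazhdan quantization theorem.

\medskip
Except in Section~\ref{anychar}, the ground field $\KK$ has characteristic zero.
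Hopf algebras are graded and connected, with finite dimensional components, and
morphisms are graded. We write $H^*$ for the graded dual, $H_+$ for the
augmentation ideal and $\bD$ for the reduced coproduct. We say that $H$ is
\emph{bifree} if $H$ and $H^*$ are free associative algebras.

\section{Free and cofree Hopf algebras}

\subsection{Rigidity}

Write the Hilbert series of a bifree Hopf algebra $H$ as $1/(1-v(t))$, with
$v(t)=\sum_{n\geq1}v_nt^n$. Then $v_n$ is both the number of generators of degree
$n$ and the dimension of $\Prim(H)_n$. Let $\rho_n(H)$ be the dimension of the
image of $\Prim(H)_n$ in $H_+/H_+^2$. The second assertion below is due to
Foissy~\cite{F12}. We prove it again since we need the first one.

\begin{lemma}\label{rigid}
Let $H$ and $H'$ be bifree. If $\dim H_m=\dim H'_m$ for all $m<n$, then
\begin{equation}
\dim H_n-\rho_n(H)=\dim H'_n-\rho_n(H').
\end{equation}
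If $H$ and $H'$ have the same Hilbert series, they are isomorphic.
\end{lemma}

\Proof
Let $H_{<n}$ be the Hopf subalgebra generated in degrees $<n$, and let
$D=(H_+^2)_n$ be its component of degree $n$. Let $Z$ be the kernel of
$\bD\otimes1-1\otimes\bD$ on $(H_+\otimes H_+)_n$. As $H$ is cofree,
$\bD:H_n\to Z$ is onto. Hence $H_n=D\oplus W\oplus Y$, where $W$ is a space of
primitive elements of dimension $\rho_n(H)$, and $\bD$ maps $Y$ bijectively onto
a complement of $\bD D$ in $Z$, which can be prescribed. In particular,
$\dim H_n-\rho_n(H)$ depends only on $H_{<n}$.

Suppose that $f:H_{<n}\to H'_{<n}$ is an isomorphism and that
$\dim H_n=\dim H'_n$. Then $\dim W=\dim W'$, and we can choose $Y'$ with
$\bD Y'=(f\otimes f)\bD Y$. Extend $f$ by any bijection $W\to W'$ and by the
bijection $Y\to Y'$ such that $\bD f(y)=(f\otimes f)\bD y$. By freeness, this
defines an isomorphism $H_{<n+1}\to H'_{<n+1}$. Both assertions follow by
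induction.
\qed

\subsection{A recursion}

Given polynomials $Q_n(z)\in\ZZ[z^{-1}]$ for $n\geq1$, define Laurent polynomials
$G_n(z)=\sum_jg_{n,j}z^j$ by
\begin{equation}\label{witt}
\prod_{n\geq1}\prod_{j\in\ZZ}(1-t^nz^{j+1})^{g_{n,j}}
=1-z\sum_{n\geq1}Q_n(z)t^n.
\end{equation}
Then $G_n=Q_n+R_n$, where $R_n$ depends only on $Q_1,\ldots,Q_{n-1}$. Therefore
the condition
\begin{equation}\label{bar}
G_n(z)=G_n(z^{-1})\qquad\text{for all }n
\end{equation}
determines each $Q_n$ from the previous ones, except for its constant term, which
is arbitrary. Set
\begin{equation}
v_n=Q_n(1),\qquad w_n=\text{the constant term of }Q_n.
\end{equation}
Since $v_n-w_n$ is a function of $w_1,\ldots,w_{n-1}$, this defines a bijection
$v\leftrightarrow w$ on integer sequences. Our main result is the following.

\begin{theorem}\label{main}
There is a bifree Hopf algebra $H_v$ with Hilbert series $1/(1-v(t))$ if and only
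if $w_n\geq0$ for all $n$. It is then unique up to isomorphism, self-dual and
defined over $\QQ$, and $\rho_n(H_v)=w_n$.
\end{theorem}

The proof occupies Sections~\ref{polar} to~\ref{quant}.

\begin{example}\label{exsym}
{\rm
Let $v_n=1$ for all $n$. One finds $Q_1=Q_2=1$, and then
\begin{equation}
\begin{aligned}
R_3&=z, & Q_3&=z^{-1},\\
R_4&=z^2+1, & Q_4&=z^{-2},\\
R_5&=z^3+z^2+z+1+z^{-1},\qquad & Q_5&=z^{-3}+z^{-2}-1,
\end{aligned}
\end{equation}
so that $w_5=-1$.
}
\end{example}

\begin{example}\label{exfour}
{\rm
For $w=(4,0,0,\ldots)$, one has $Q_1=4$, $Q_2=6z^{-1}$, $Q_3=20z^{-2}$ and
\begin{equation}
R_4=60z^3+96z+95z^{-1},\qquad Q_4=60z^{-3}+z^{-1},
\end{equation}
so that $v=(4,6,20,61,\ldots)$.
}
\end{example}

\subsection{A primitive element of degree four}\label{counter}

The value $61$ has an elementary explanation. Let $H$ be bifree, and let
$x_1,\ldots,x_4$ be a basis of $H_1$. By cofreeness, there are elements
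$y_{ij}=-y_{ji}$ with $\bD y_{ij}=x_i\otimes x_j-x_j\otimes x_i$. Products of
degree $2$ have symmetric coproducts, so the $x_i$ and the $y_{ij}$, $i<j$, are
part of a free generating set. Put
\begin{equation}
p=\sum_{\sigma\in\SG_4}\operatorname{sgn}(\sigma)\,
\bigl[[x_{\sigma(1)},x_{\sigma(2)}],\,y_{\sigma(3)\sigma(4)}\bigr].
\end{equation}
For a primitive element $a$,
\begin{equation}
\bD[a,y_{kl}]=[a,x_k]\otimes x_l+x_k\otimes[a,x_l]
-[a,x_l]\otimes x_k-x_l\otimes[a,x_k].
\end{equation}
By the Jacobi identity, each of these four terms contributes zero to $\bD p$. So
$p$ is primitive and decomposable, and is not in the subalgebra generated by the
$x_i$. The Lie polynomials of degree $4$ in the $x_i$ span a space of dimension
$60$, whence $v_4\geq61$.

In Example~\ref{exfour}, all primitive elements of degree at most $3$ are Lie
polynomials in the $x_i$, so that $p$ is not a sum of brackets of primitive
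elements. This contradicts~\cite[Section~2.2]{F12}. The criterion derived there
amounts to $s_n\geq0$, where $\prod_n(1-t^n)^{v_n}=1-\sum_ns_nt^n$. It would allow
$s=(4,0,0,\ldots)$, that is $v=(4,6,20,60,\ldots)$, which we have just excluded.

\section{Polarized spaces}\label{polar}

In this section, vector spaces are real. Gradings are called \emph{weights} and
are written as superscripts.

\subsection{Signatures}

A \emph{Lefschetz space of type $m$} is a finite dimensional space
$K=\bigoplus K^j$, with $j\equiv m\bmod 2$, endowed with a nondegenerate symmetric
form $(\,,)$ pairing $K^j$ with $K^{-j}$, and with a self-adjoint operator $L$ of
weight $2$. For $j\geq0$, its $j$-th \emph{Lefschetz form} is $(x,L^jy)$ on
$K^{-j}$. We say that $K$ satisfies (HL) if all these forms are nondegenerate. It
is \emph{polarized} if, moreover, the $j$-th form is definite of sign
$(-1)^{(m-j)/2}$ on the space $K^{-j}\cap\ker L^{j+1}$ of \emph{lowest vectors}.

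Assume (HL), and let $\kappa_j=\dim K^{-j}$. By the Lefschetz decomposition, $K$
is polarized if and only if, for all $j$, the $j$-th form has signature
\begin{equation}\label{sig}
\sigma^m_j(\kappa)=\sum_{i\geq0}(-1)^{(m-j)/2+i}
(\kappa_{j+2i}-\kappa_{j+2i+2}).
\end{equation}
Note that this expression is linear in $\kappa$.

Under (HL), $L$ and the weight operator belong to a unique
$\mathfrak{sl}_2$-triple, whose third element we denote by $L^-$. Let
$\omega=e^Le^{-L^-}e^L$, and let $\eta$ act on $K^j$ by $(-1)^{(m+j)/2}$. If $p$ is
a lowest vector of weight $-j$, then
\begin{equation}
\omega\eta\,L^ip=(-1)^{(m-j)/2}\frac{i!}{(j-i)!}\,L^{j-i}p.
\end{equation}
Hence $K$ is polarized if and only if $(x|y)=(x,\omega\eta y)$ is positive
definite. In this case $L^\dagger=L^-$, where $\dagger$ is the adjoint for
$(\,|\,)$. As $\omega$ and $\eta$ are multiplicative, a tensor product of
polarized spaces is polarized, the types being added. An
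$\mathfrak{sl}_2$-submodule of a polarized space is polarized as well.

The next statement is an algebraic form of the $\partial\bar\partial$-lemma of
K\"ahler geometry.

\begin{lemma}\label{ddbar}
Let $K\xrightarrow{d}K'\xrightarrow{d}K''$ be an exact sequence of polarized
spaces of types $m$, $m-1$, $m-2$, where $d$ has weight $1$ and commutes with $L$.
Let $\partial$ be the adjoint of $d$ for $(\,,)$, and assume that
$d\partial+\partial d=0$ on $K'$. Then $\ker(d|_K)/\partial dK$, with the induced
form and operator, is polarized of type $m$.
\end{lemma}

\Proof
We have $d\partial d=0$ on $K$, and $\partial dK$ is orthogonal to $\ker d$ for
$(\,,)$, so the statement makes sense. The map $\partial$ has weight $1$ and
commutes with $L$. It is thus a highest weight vector of a two-dimensional
$\mathfrak{sl}_2$-module of maps, and
$\omega^{-1}\partial\omega=[L^-,\partial]$. The two signs $\eta$ cancel because
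the types differ by one, so that
\begin{equation}
d^\dagger=\eta^{-1}\omega^{-1}\partial\omega\eta=[L^-,\partial].
\end{equation}
It follows that $\im d^\dagger+\im\partial$ is an $\mathfrak{sl}_2$-submodule of
$K$. Its orthogonal $N$ for $(\,|\,)$ is then a polarized submodule, contained in
$\ker d$. Also, $\partial^2=0$ gives $\partial d^\dagger+d^\dagger\partial=0$ on
$K''$.

Let $x=d^\dagger a+\partial b$ satisfy $dx=0$. By exactness, we can write
$b=db'+d^\dagger b''$, so that $x=d^\dagger(a-\partial b'')+\partial db'$. The
first term lies in $\ker d\cap\im d^\dagger=0$. Hence
$\ker d=N\oplus\partial dK$.
\qed

\subsection{Pencils}

Let $\lambda$ be an indeterminate of weight $2$. A \emph{pencil of type $m$} is a
graded free $\RR[\lambda]$-module $E$ of finite rank, with weights
$\equiv m\bmod2$, endowed with
\begin{itemize}
\item a unimodular symmetric form $\<\,,\>$ with values in $\RR[\lambda]$, such
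that $\<E^i,E^j\>$ has weight $i+j$, and so vanishes if $i+j<0$;
\item a self-adjoint endomorphism $u$ of weight $2$, whose eigenvalues at
$\lambda=1$ are real and nonnegative.
\end{itemize}
The pencil is \emph{positive} if these eigenvalues are nonzero. A number
$\theta\in[0,1]$ is \emph{admissible} if $\theta<1$ or $E$ is positive. The
operator $\ell=(1-\theta)\lambda+\theta u$ is then invertible on
$E[\lambda^{-1}]$. We set
\begin{equation}
K_\theta(E)=E/\ell E,\qquad L=u-\lambda,\qquad
(x,y)=\text{coefficient of $\lambda^{-1}$ in }\<x,\ell^{-1}y\>.
\end{equation}
This is a Lefschetz space of type $m$. Indeed, if $(x,y)=0$ for all $x\in E$, then
$\<x,\ell^{-1}y\>$ is always a polynomial, and $\ell^{-1}y\in E$ by unimodularity.
The dimension
\begin{equation}\label{dims}
\dim K_\theta(E)^{j}=\dim E^{j}-\dim E^{j-2}
\end{equation}
does not depend on $\theta$. The space $K_0(E)$ is the reduction of $E$ modulo
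$\lambda$, with $L=u$.

On $K_\theta(E)$ we have $\lambda=-\theta L$ and $u=(1-\theta)L$. So, for
$\theta>0$, the $j$-th Lefschetz form, pulled back to $E^{-j}$, is $\theta^{-j-1}$
times
\begin{equation}\label{lefform}
F_\varepsilon(x,y)=(-1)^j\<x,(u+\varepsilon)^{-1}y\>_1,
\qquad \varepsilon=\frac{1-\theta}{\theta},
\end{equation}
where the subscript $1$ denotes evaluation at $\lambda=1$.

\begin{lemma}\label{cont}
If $K_\theta(E)$ satisfies {\rm(HL)} on an interval of admissible values of
$\theta$, and is polarized for one of them, then it is polarized for all of them.
\end{lemma}

\Proof
The Lefschetz forms, pulled back to $E^{-j}$, are continuous in $\theta$ and have
constant rank by~\eqref{dims}. So their signatures are constant, and
\eqref{sig} applies.
\qed

\begin{lemma}\label{weak}
Let $\delta:E\to E'$ be a linear map of weight $1$ between pencils of types $m$
and $m-1$, commuting with $u$. Assume that its cokernel is free, that its kernel
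lies in nonnegative weights, and that $\delta^*\delta=2(u-c\lambda)$ with
$c\geq0$. Let $\theta$ be admissible for both pencils, with $\theta<1$ or $c>0$.
If $K_\theta(E')$ is polarized, then $K_\theta(E)$ satisfies {\rm(HL)}.
\end{lemma}

\Proof
The operator $\ell$ is injective on the cokernel of $\delta$, which is free. So
$\delta x\in\ell E'$ implies $x\in\ell E+\ker\delta$, and $\delta$ is injective on
the negative weights of $K_\theta(E)$. Let $x\in K_\theta(E)^{-j}$, with $j\geq1$
and $L^jx=0$. Then $\delta x$ is a lowest vector of weight $1-j$, and
\begin{equation}
(\delta x,L^{j-1}\delta x)=2(1-\theta+c\theta)\,(x,L^jx)=0.
\end{equation}
Hence $\delta x=0$, and $x=0$.
\qed

\section{A self-dual Lie bialgebra}\label{liebi}

Let $X$ be a countable alphabet. A \emph{multidegree} is a nonzero finitely
supported function $\alpha:X\to{\mathbb N}$, and $|\alpha|$ is the sum of its
values. This section is devoted to the proof of the following.

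\begin{theorem}\label{lie}
There is a Lie bialgebra $\g$ over $\QQ$, graded by multidegree and by weight,
and finite dimensional in each multidegree, such that:
\begin{enumerate}
\item the bracket and the cobracket have weight $1$;
\item they are adjoint for a nondegenerate symmetric form pairing $\g_\alpha^j$
with $\g_\alpha^{-j}$;
\item the Lie algebra $\g$ is freely generated by the letters, of weight $0$,
together with homogeneous elements of negative weights.
\end{enumerate}
\end{theorem}

\subsection{A twisted version}

We shall obtain $\g$ as the reduction modulo $\lambda$ of a Lie algebra $\gl$ over
$\QQ[\lambda]$. Scalars are extended to $\RR$ whenever Section~\ref{polar} is used.

Suppose that each $\gl_\beta$ carries a unimodular symmetric form, different
multidegrees being orthogonal. Extend it to tensor powers, and to exterior powers
by determinants. Let
\begin{equation}
\partial(x_1\wedge\cdots\wedge x_k)=\sum_{i<j}(-1)^{i+j-1}[x_i,x_j]\wedge
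x_1\wedge\cdots\widehat{x_i}\cdots\widehat{x_j}\cdots\wedge x_k .
\end{equation}
Its adjoint $d$ is an odd derivation, and $d^2=0$. Let
$\delta:\gl\to\gl\otimes\gl$ be the adjoint of the bracket. It is the composite of
$d$ with $x\wedge y\mapsto x\otimes y-y\otimes x$. Set $u=\partial d$ on $\gl$, so
that $\delta^*\delta=2u$. On tensor and exterior powers, define
\begin{equation}\label{defu}
u=\sum_iu_i+\lambda\sum_{i<j}|\alpha_i|\,|\alpha_j|,
\end{equation}
where $u_i$ acts on the $i$-th factor, whose multidegree is $\alpha_i$. We require
the identity
\begin{equation}\label{kostant}
d\partial+\partial d=u,
\end{equation}
which is modelled on Kostant's Laplacian~\cite{Ko}. On $\bigwedge^2\gl$, it reads
\begin{equation}\label{cocycle}
d[x,y]=x\cdot dy-y\cdot dx+\lambda|\beta||\gamma|\,x\wedge y
\qquad(x\in\gl_\beta,\ y\in\gl_\gamma),
\end{equation}
and reduces modulo $\lambda$ to the cocycle condition of Lie bialgebras.

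We construct the $\gl_\beta$ by induction on $|\beta|$, with the following
properties.
\begin{enumerate}
\item[(a)] $\gl_\beta$ is the component of multidegree $\beta$ of the free Lie
algebra on the letters and on generators of negative weights, the bracket having
weight $1$.
\item[(b)] Identity~\eqref{kostant} holds on $(\bigwedge^2\gl)_\beta$.
\item[(c)] $\gl_\beta$ is a pencil of type $|\beta|-1$, and $K_0(\gl_\beta)$ is
polarized.
\end{enumerate}
For a letter $x$, take $\<x,x\>=1$ and $u=0$.

Two consequences will be needed. By~(a), the image of
$\partial:(\bigwedge^2\gl)_\beta\to\gl_\beta$ is a direct summand, and the quotient
is generated in weights $\leq0$. By transposition,
\begin{equation}\label{kerd}
\text{on $\gl_\beta$, the map $\delta$ has free cokernel, and its kernel lies in
weights $\geq0$.}
\end{equation}
By~(b), we have $du=d\partial d=ud$ on $\gl_\beta$. Now, in total multidegree
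$\alpha$, the operator $u-\binom{|\alpha|}{2}\lambda$ acts on tensor and exterior
powers as a derivation. Hence $u$ commutes with $d$, with $\partial$, and with
$\delta$ applied to any tensor factor.

\medskip
From now on, fix $\alpha$ with $|\alpha|=n\geq2$, and assume (a), (b), (c) for all
$|\beta|<n$.

\subsection{Tensor products}

Let $T=\gl_{\alpha_1}\otimes\cdots\otimes\gl_{\alpha_k}$, where $k\geq2$ and
$\sum\alpha_i=\alpha$. By~\eqref{defu} and~(c), this is a positive pencil of type
$n-k$.

\begin{proposition}\label{tensor}
The space $K_\theta(T)$ is polarized for all $\theta\in[0,1]$.
\end{proposition}

\Proof
We use descending induction on $k$. Let $T'$ be the direct sum over $i$ of the
modules obtained from $T$ by replacing $\gl_{\alpha_i}$ with
$(\gl\otimes\gl)_{\alpha_i}$. It is zero if $k=n$. In general, $K_\theta(T')$ is
polarized by induction. Let $\delta_T:T\to T'$ be the map whose $i$-th component
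is $\delta$ acting on the $i$-th factor. Then
\begin{equation}
\delta_T^*\delta_T=2\sum_iu_i=2(u-c\lambda),\qquad
c=\sum_{i<j}|\alpha_i||\alpha_j|>0.
\end{equation}
By~\eqref{kerd}, the kernel of $\delta_T$ is the tensor product of the kernels of
$\delta$, and this remains true modulo $\lambda$. So this kernel lies in
nonnegative weights, and the cokernel is free, since the rank does not drop at
$\lambda=0$. Lemma~\ref{weak} gives (HL) for all $\theta\in[0,1]$. Finally,
$K_0(T)=\bigotimes K_0(\gl_{\alpha_i})$ is polarized, and we conclude by
Lemma~\ref{cont}.
\qed

\subsection{The new generators}

For $k\geq2$, the module $C^k=(\bigwedge^k\gl)_\alpha$ is already defined. (Here
the superscript is the exterior degree.) So are $d:C^k\to C^{k+1}$, its kernel
$Z^k$, and $\partial:C^{k+1}\to C^k$. Both sides of~\eqref{kostant} are
differential operators of order at most two on the exterior algebra, so their
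values on $x_1\wedge\cdots\wedge x_k$ are determined by their values on the $x_i$
and the $x_i\wedge x_j$. Therefore~\eqref{kostant} holds on $C^k$ for $k\geq3$.

Let $D$ be the component of multidegree $\alpha$ of the free Lie algebra on the
generators constructed so far. A free Lie algebra has no homology in degrees
$\geq2$, and there is no generator of multidegree $\alpha$ yet. So
\begin{equation}
\cdots\xrightarrow{\partial}C^4\xrightarrow{\partial}C^3
\xrightarrow{\partial}C^2\xrightarrow{\partial}D\longrightarrow0
\end{equation}
is an exact sequence of free modules. By transposition, $d$ is exact at $C^k$ for
$k\geq3$, and there is an isomorphism $D^*\to Z^2$ of weight $1$.

The operator $\varphi=u-\partial d$ on $C^2$ is self-adjoint. On $C^3$, we have
$\varphi\partial=u\partial-\partial(u-\partial d)=0$, and thus also $d\varphi=0$.
Hence
\begin{equation}
b(\partial x,\partial y)=\<x,\varphi y\>\qquad(x,y\in C^2)
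\end{equation}
is a well defined symmetric form on $D$. The cokernel of the corresponding map
$D\to D^*$ is, up to a shift of weights by $1$, the first of the modules
\begin{equation}
N_2=Z^2/\varphi C^2,\qquad N_3=Z^3/d\partial C^3.
\end{equation}

\begin{proposition}\label{N}
For $k=2,3$, the space $N_k$ is polarized of type $n-k$, with $L=-\lambda$ and with
Lefschetz forms $(-1)^j\<x,u^{-1}y\>_1$.
\end{proposition}

\Proof
Up to a positive factor in the form, $C^k$ is an orthogonal direct summand of the
pencil $(\gl^{\otimes k})_\alpha$. By Proposition~\ref{tensor},
$\overline C{}^k=K_1(C^k)=C^k/uC^k$ is polarized of type $n-k$ for all $k\geq2$.
The bounded exact sequence $0\to Z^k\to C^k\to C^{k+1}\to\cdots$ remains exact
modulo $u$, since $u$ is injective on each term. By~\eqref{kostant},
$d\partial+\partial d=0$ on $\overline C{}^{k+1}$. Lemma~\ref{ddbar} then shows that
$(Z^k/uZ^k)/\partial d\,\overline C{}^k$ is polarized.

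Modulo $u$, the operator $-\partial d$ equals $\varphi$ on $C^2$ and $d\partial$ on
$C^3$. Moreover, $uZ^2=\varphi Z^2$ and $uZ^3=d\partial Z^3$. So this quotient is
$N_k$, and its Lefschetz forms are given by~\eqref{lefform}.
\qed

\medskip
Choose a graded direct summand $D_0$ of $D$ lifting a complement of the radical of
$b$ modulo $\lambda$. The form $b$ is unimodular on $D_0$, since its determinant is
homogeneous and is not divisible by $\lambda$. So $D=D_0\perp D_1$, with $b$
divisible by $\lambda$ on $D_1$. Let $Y=D_1^*$. Then $N_2/\lambda N_2$ is
$Y/\lambda Y$, with weights raised by $1$. By (HL), $N_2/\lambda N_2$ lies in
weights $\leq0$. Therefore \emph{$Y$ is generated in negative weights}.

We take a homogeneous basis of $Y$ as the new generators, so that
\begin{equation}
\gl_\alpha=D\oplus Y.
\end{equation}
We extend $b$ to $\gl_\alpha$ by the natural pairing of $Y$ with $D_1$, declaring
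$Y$ orthogonal to $D_0\oplus Y$. This form is unimodular. The definition of $b$
says that $d\partial=\varphi$ on $C^2$. Thus (a) and (b) hold for $\alpha$.

\subsection{The signs}

It remains to prove~(c). Write $E=\gl_\alpha$. The map $d:E\to Z^2$ is onto. Its
kernel $P=D^\perp\simeq Y^*$ lies in positive weights, and $uE=\partial Z^2$ is
contained in $D$. At $\lambda=1$, the eigenvalues of $u$ on $D$ are among those on
$C^2$, and so are positive. Hence $E$ is a pencil of type $n-1$. At $\lambda=1$, we
have $E=P\oplus D$, the sum being orthogonal, and the projector onto $P$ is
\begin{equation}
\pi=1-\partial u^{-1}d.
\end{equation}
By~\eqref{kerd} and Proposition~\ref{tensor}, Lemma~\ref{weak} applies to
$\delta:E\to(\gl\otimes\gl)_\alpha$ with $c=0$. So $K_\theta(E)$ satisfies (HL) for
$0\leq\theta<1$. By Lemma~\ref{cont}, it is enough to show that it is polarized
for $\theta$ close to $1$, that is, for small $\varepsilon>0$.

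Fix $j\geq0$ with $j\equiv n-1\bmod 2$, and write $\sigma_j$ for $\sigma_j^{n-1}$.
The form~\eqref{lefform} on $E^{-j}$ splits as
$F_\varepsilon=\varepsilon^{-1}F'+F''_\varepsilon$, where
\begin{equation}
F'(x,y)=(-1)^j\<x,\pi y\>_1,\qquad
F''_\varepsilon(x,y)=(-1)^j\<x,(u+\varepsilon)^{-1}(1-\pi)y\>_1.
\end{equation}
The second form is continuous at $\varepsilon=0$. Put
\begin{equation}
\kappa'_j=\dim(E/D)^{-j},\qquad \kappa''_j=\dim(D/uE)^{-j}.
\end{equation}

\emph{The form $F'$ is nondegenerate on $(E/D)^{-j}$, with signature
$\sigma_j(\kappa')$.} Indeed, $d$ induces an isomorphism $E/(D+P)\to N_2$. As $P$
lies in positive weights, it identifies $(E/D)^{-j}$ with $N_2^{1-j}$. If $j\geq1$,
then $\<x,y\>=0$ on $E^{-j}$, so that
\begin{equation}
F'(x,y)=(-1)^{j-1}\<dx,u^{-1}dy\>_1.
\end{equation}
This is the $(j-1)$-th Lefschetz form of $N_2$. Since $N_2$ is polarized of type
$n-2$, its signature is $\sigma_j(\kappa')$. If $j=0$, multiplication by $\lambda$
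is a bijection $(E/D)^{-2}\to(E/D)^0$, because $Y$ is generated in negative
weights. It preserves $F'$, and $\kappa'_0=\kappa'_2$ gives
$\sigma_0(\kappa')=\sigma_2(\kappa')$.

\emph{The form $F''_0$ is nondegenerate on $(D/uE)^{-j}$, with signature
$\sigma_j(\kappa'')$.} Indeed, $\partial x\mapsto dx$ induces a weight preserving
isomorphism
\begin{equation}
D/uE\simeq C^2/(Z^2+\partial C^3)\simeq N_3 .
\end{equation}
For $x,y\in C^2$ of weight $-j-1$, we have $\<x,y\>=0$, so that
\begin{equation}
F''_0(\partial x,\partial y)=(-1)^j\<x,u^{-1}\varphi y\>_1
=-(-1)^j\<dx,u^{-1}dy\>_1.
\end{equation}
This is the opposite of the $j$-th Lefschetz form of $N_3$, and
$-\sigma_j^{n-3}=\sigma_j$.

Now choose a complement $V'$ of $D^{-j}$ in $E^{-j}$, and a complement $V''$ of
$(uE)^{-j}$ in $D^{-j}$. After rescaling $V'$ by $\sqrt\varepsilon$, the restriction
of $F_\varepsilon$ to $V'\oplus V''$ tends to the orthogonal sum of $F'|_{V'}$ and
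$F''_0|_{V''}$. For small $\varepsilon$, it is therefore nondegenerate, with
signature $\sigma_j(\kappa'+\kappa'')$. On the other hand, $F_\varepsilon$ has rank
$\kappa_j=\dim K_\theta(E)^{-j}$, and by~\eqref{dims},
\begin{equation}
\kappa_j=\dim E^{-j}-\dim E^{-j-2}\leq\dim(E/uE)^{-j}=\kappa'_j+\kappa''_j.
\end{equation}
So equality holds for all $j$, and $F_\varepsilon$ has signature
$\sigma_j(\kappa)$. By~\eqref{sig}, $K_\theta(E)$ is polarized for $\theta$ close
to $1$. This completes the induction, and $\g=\gl/\lambda\gl$ has the properties
stated in Theorem~\ref{lie}.
\qed

\subsection{Braid matroids}

Consider a multidegree consisting of $n$ distinct letters, and write the weight
enumerator of the generators in this multidegree as $z^{1-n}q_n(z^2)$. Then
$q_1=1$, and $\deg q_n<(n-1)/2$ for $n\geq2$. The weight enumerator of $\g$ in this
multidegree is $z^{1-n}Y_n(z^2)$, where
\begin{equation}
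Y_n(x)=\sum_{\{B_1,\ldots,B_k\}}(k-1)!\,x^{k-1}\,q_{|B_1|}(x)\cdots q_{|B_k|}(x),
\end{equation}
the sum running over set partitions of $[n]$. By self-duality, $Y_n$ is
palindromic of degree $n-1$. These conditions determine the $q_n$. They are also
satisfied by the inverse Kazhdan-Lusztig polynomials~\cite{GX} of the braid
matroids, $Y_n$ being then the inverse $Z$-polynomial (see~\cite{GRX}). So the two
families coincide. For example,
\begin{equation}
q_2=1,\qquad q_3=2,\qquad q_4=6+x,\qquad q_5=24+10x.
\end{equation}
The term $x$ of $q_4$ is dual to the element $p$ of Section~\ref{counter}.

\section{Quantization}\label{quant}

We now prove Theorem~\ref{main}. We need the following result of Etingof and
Kazhdan~\cite{EK} (see also~\cite{EE}). \emph{For a Lie bialgebra $\g$ over $\QQ$,
there is a bialgebra structure on $S(\g)[[\hbar]]$ which reduces to $U(\g)$ modulo
$\hbar$, through symmetrization, and such that
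$\Delta-\Delta^{\rm op}\equiv\hbar\delta$ on $\g$ modulo $\hbar^2$. It is given by
universal formulas: each component of the coefficient of $\hbar^r$ in the product
or the coproduct is a rational linear combination of composites of permutations,
brackets and $r$ cobrackets.}

Let $w$ be a sequence of nonnegative integers. Take an alphabet with $w_n$ letters
of degree $n$, and grade the Lie bialgebra $\g$ of Theorem~\ref{lie} by total
degree. Its components are finite dimensional. Let $V$ be the span of its free
generators, and let $Q_n(z)$ and $G_n(z)$ be the weight enumerators of $V_n$ and
$\g_n$. Since the weight plus one is additive under the bracket, the
Poincar\'e-Birkhoff-Witt theorem for $U(\g)=T(V)$ gives~\eqref{witt}. Self-duality
gives~\eqref{bar}, and $Q_n\in\ZZ[z^{-1}]$ has constant term $w_n$. Hence
$\dim V_n=v_n$.

Extend the weight additively to $S(\g)$. A composite involving $r$ brackets or
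cobrackets raises it by $r$, and weights are bounded in each degree. So we may set
$\hbar=1$. We obtain a Hopf algebra $H(w)$ on the space $S(\g)$, with Hilbert
series $1/(1-v(t))$.

\begin{proposition}\label{Hw}
The Hopf algebra $H=H(w)$ is bifree. If $w_n=0$, then $\rho_n(H)=0$.
\end{proposition}

\Proof
Write the product as $m_0+m_1+\cdots$, where $m_r$ raises the weight by $r$. Then
$m_0$ is the product of $S(\g)$. For $x,y\in\g$, the component of
$m_1(x\otimes y-y\otimes x)$ in $\g$ is $[x,y]$. Consider the elements of weight
$j$ modulo those of higher weight. A monomial of $S^k(\g)$, with $k\geq2$, is then
congruent to an element of $H_+^2$, and consequently so is a bracket. As
$\g=V\oplus[\g,\g]$, descending induction on $j$ gives
\begin{equation}\label{filt}
H_n^{\geq j}\subset V_n^{\geq j}+H_+^2\qquad(n\geq1).
\end{equation}
So $V$ generates $H$, and does so freely in view of the Hilbert series.

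Give $H^*=S(\g^*)$ the opposite weights. Its product has the same form, the
bracket being replaced by the transpose of $\delta$. By Theorem~\ref{lie}, the Lie
algebra $\g^*$ is isomorphic to $\g$, with its degrees and weights. Hence $H^*$ is
free, and satisfies~\eqref{filt} as well.

If $w_n=0$, then $V_n$ lies in negative weights. By~\eqref{filt}, the elements of
nonnegative weight in $H_n$ and in $H_n^*$ are decomposable. A primitive element
of $H_n$ is orthogonal to the decomposable elements of $H^*$. It therefore lies in
$H_n^{\geq1}$, and is decomposable.
\qed

\medskip
\noindent{\it Proof of Theorem~\ref{main} -- }
If all $w_n$ are nonnegative, take $H_v=\KK\otimes H(w)$. Conversely, let $H$ be
bifree with Hilbert series $1/(1-v(t))$. We show by induction that
$w_n=\rho_n(H)$, so that $w_n\geq0$. Assume this in degrees $<n$, and let
\begin{equation}
H'=\KK\otimes H(w_1,\ldots,w_{n-1},0,0,\ldots).
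\end{equation}
As $v_m-w_m$ depends only on $w_1,\ldots,w_{m-1}$, we have $\dim H'_m=\dim H_m$ for
$m<n$, and $\dim H'_n=\dim H_n-w_n$. By Proposition~\ref{Hw}, $\rho_n(H')=0$.
Lemma~\ref{rigid} now gives $\rho_n(H)=w_n$. The same lemma gives uniqueness, and
hence self-duality.
\qed

\section{One-parameter families}

\subsection{Existence and uniqueness}

By a \emph{family}, we mean a graded connected Hopf algebra over $\KK[q]$ whose
components are free of finite rank. Its \emph{fibres} are obtained by specializing
$q$ in $\KK$, and its \emph{generic fibre} by extending scalars to $\KK(q)$.

Let $\gr H$ be the graded Hopf algebra associated with the powers of $H_+$. It is
generated by primitive elements, and so is an enveloping algebra. If $H$ is free,
then $\gr H$ is the tensor algebra $U_v$ on $v_n$ primitive generators of degree
$n$, that is, the enveloping algebra of a free Lie algebra. This way of producing
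the companions of $\FQSym$ and $\PBT$ is due to Aguiar and Sottile~\cite{AS}. The
two companions can be reached along a single line by a double Rees construction.

\begin{proposition}\label{rees}
For any Hopf algebra $H$, there is a family with fibre $\gr H$ at $q=0$, with
fibre $(\gr H^*)^*$ at $q=1$, and whose other fibres are isomorphic to $H$. In
particular, the conjecture of~\cite{HNT} holds for every self-dual Hopf algebra.
\end{proposition}

\Proof
Let $F_j$ be the orthogonal of $(H_+^*)^{j+1}$. Two flags of a vector space always
have a common adapted basis. So we can choose a homogeneous basis of $H$,
containing $1$, such that every $H_+^i$ and every $F_j$ is spanned by a part of
it. For a basis element $x$, let $i(x)$ be the largest $i$ with $x\in H_+^i$, and
$j(x)$ the least $j$ with $x\in F_j$. Put
\begin{equation}
x_q=q^{-i(x)}(1-q)^{j(x)}\,x\in\KK(q)\otimes H.
\end{equation}
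Both filtrations are compatible with the product and the coproduct. If $y$ occurs
in $xx'$, then $i(y)\geq i(x)+i(x')$ and $j(y)\leq j(x)+j(x')$. If $y\otimes y'$
occurs in $\Delta x$, then $i(y)+i(y')\geq i(x)$ and $j(y)+j(y')\leq j(x)$. So the
structure constants in the basis $x_q$ are those of $H$, multiplied by monomials
in $q$ and $1-q$. At $q=0$ only the terms preserving $i$ remain, and at $q=1$ only
those preserving $j$. These are the two associated graded Hopf algebras. At any
other value, the change of basis is invertible.
\qed

\begin{theorem}\label{families}
The enveloping algebra $U_v$ and its dual are fibres of a common family if and
only if $w_n\geq0$ for all $n$. In this case, every such family has generic fibre
$\KK(q)\otimes H_v$, and there is one in which all other fibres are isomorphic to
$H_v$.
\end{theorem}

\Proof
If all $w_n$ are nonnegative, apply Proposition~\ref{rees} to $H_v$. Conversely,
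suppose that the fibre of a family at $q=a$ is free, and lift its generators to
the family. In each degree, the determinant of the monomials in these lifts does
not vanish at $a$, so the generic fibre is free. By duality, it is cofree as soon
as one fibre is cofree. The result follows from Theorem~\ref{main} over $\KK(q)$.
\qed

\medskip
The family proposed in the last section of~\cite{HNT} cannot be used in place of
Proposition~\ref{rees}. It is defined by requiring $\Delta_q$ to be multiplicative,
with
\begin{equation}
\bD_q\F_{21}=q\,\F_1\otimes\F_1,\qquad
\bD_q\F_{231}=q^2\,\F_{12}\otimes\F_1+q\,\F_1\otimes\F_{21}.
\end{equation}
From $\F_1^2=\F_{12}+\F_{21}$, we get $\bD_q\F_{12}=(2-q)\F_1\otimes\F_1$.
Coassociativity on $\F_{231}$ then requires $q^2(2-q)=q^2$, that is, $q=0$ or
$q=1$.

\subsection{Permutations, trees and endofunctions}

Recall that a free cocommutative Hopf algebra is isomorphic to some
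$U_v$~\cite{AT}. The algebras below are those of~\cite{HNT}.

\begin{corollary}
Each of the cocommutative Hopf algebras of permutations, nondecreasing parking
functions, parking functions, endofunctions and set partitions lies in a family
with its dual. In the first three cases, the generic fibre is necessarily
$\FQSym$, $\PBT$ and $\PQSym$ respectively. No family contains both $\NCSF$ and
$\QSym$.
\end{corollary}

\Proof
The algebras $\FQSym$, $\PBT$ and $\PQSym$ are bifree (see~\cite{F12}), and have the
required dimensions. The last assertion follows from Example~\ref{exsym}.

The Hopf algebra of planar rooted forests with $d_n$ decorations of degree $n$ is
bifree~\cite{F02}, and its generators satisfy $v(t)-v(t)^2=\sum d_nt^n$. For
endofunctions and set partitions, it is therefore enough to show that $v-v^2$ has
nonnegative coefficients. Here $v_n$ counts the \emph{connected} objects on $[n]$,
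those which are not nontrivial shifted concatenations, and $v_1=1$.

Call an interval \emph{closed} if it is a union of blocks, or of components of the
functional graph. Let $(a,b)$ be a pair of connected objects of sizes $i$ and
$n-i$. If $i\geq2$, place $b$ on $[i,n-1]$ and $a$ on the complement, by increasing
relabellings. The result is connected, and $[i,n-1]$ is its shortest closed
interval ending at $n-1$. If $i=1$, place $b$ on $[n-1]$ and attach $n$ to $n-1$.
The result is connected, and has no closed interval ending at $n-1$. We have thus
injected pairs of connected objects into connected objects.
\qed

\medskip
In particular, the twisting of the tensor product in the interpolation
$\QSym_q$ between $\NCSF$ and $\QSym$, recalled in~\cite{HNT}, cannot be avoided.

\subsection{Arbitrary coefficients}\label{anychar}

The structure theorem of~\cite{HNT} needs no assumption on the characteristic.
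Over a commutative ring $R$, the algebra $\SGSym$ has a basis $\bS^\sigma$, its
product is the shifted concatenation, and its coproduct splits the set of cycles
in all possible ways. Let $c_1,\ldots,c_r$ be the cycles of $\sigma$. For
$B\subset[r]$, let $\bS_B$ be the basis element obtained by standardizing the
cycles $c_i$, $i\in B$. Set
\begin{equation}
p_\sigma=\sum(-1)^{k-1}\,\bS_{B_1}\cdots\bS_{B_k},
\end{equation}
where the sum runs over ordered set partitions $(B_1,\ldots,B_k)$ of $[r]$ with
$1\in B_1$. For set partitions, this formula is due to Lauve and
Mastnak~\cite{LM}.

\begin{proposition}
Over any commutative ring, the $p_\sigma$, for $\sigma$ connected, are primitive
and generate $\SGSym$ freely. The same holds for $\ESym$, with components in place
of cycles.
\end{proposition}

\Proof
Over $R[t_1,\ldots,t_r]/(t_1^2,\ldots,t_r^2)$, the element
$\Gamma=\sum_B\bS_B\prod_{i\in B}t_i$ is grouplike. Hence
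$(t_1\,\partial\Gamma/\partial t_1)\,\Gamma^{-1}$ is primitive. Its coefficient of
$t_1\cdots t_r$ is $p_\sigma$. Finally, $p_\sigma-\bS^\sigma$ is decomposable, and
the $\bS^\sigma$ with $\sigma$ connected are free generators.
\qed

\medskip
The construction of Proposition~\ref{rees} is valid over any field, and $\FQSym$ is
free and self-dual over $\ZZ$~\cite{MR,PR}. So $\SGSym$, $\FQSym$ and $\SGQSym$ lie
in one family in every characteristic. The criterion of Theorem~\ref{main},
however, is special to characteristic zero. In characteristic $2$, the square of a
primitive element is primitive, so that $v=w=(1,0,0,\ldots)$ is not realized. We do
not know the correct criterion in positive characteristic.

\end{document}
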